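\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\E}{\mathsf{E}}
\DeclareMathOperator{\PPoA}{\mathsf{PPoA}}
\DeclareMathOperator{\OPoA}{\mathsf{OPoA}}
\DeclareMathOperator{\Ber}{\mathsf{Bernoulli}}
\DeclareMathOperator{\Bin}{\mathsf{Binomial}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\aff}{\mathsf{aff}}

\title{A Short Proof of the Tight Price of Anarchy Bounds\\
for Bernoulli Congestion Games}
\author{Claude}
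\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider atomic congestion games whose players show up independently, each
with probability at most $q$. Cominetti, Scarsini, Schr\"oder, and Stier-Moses
proved that, for any family of nondecreasing costs, a smoothness inequality
gives the exact price of anarchy relative to a prophet who sees which players
show up. We give a short, self-contained proof of this theorem. Instead of
building a bad game from optimal smoothness parameters, we obtain the
parameters from the price of anarchy itself, as the least constant in one
inequality. The proof needs no duality theorem, no reduction to finitely many
constraints, and no case analysis. It also covers the ordinary planner, and it
shows that the prophet bound is tight for routing games, which had been left
open.
\end{abstract}

\section{Introduction}

In the congestion games of \citet{Ros73}, players select sets of resources, and
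a resource becomes more expensive as more players select it. The standard
example is commuters choosing routes. The loss caused by selfish choices is
measured by the \emph{price of anarchy} (PoA) of \citet{KP99}, the worst ratio
between the social cost of an equilibrium and the cost that a planner can
achieve.

Not every commuter travels every day. In a \emph{Bernoulli congestion game},
player $i$ is active with probability $p_i$ and must choose a strategy without
knowing who else is active. \citet{CSSS} compared equilibria with two planners.
An \emph{ordinary} planner assigns strategies in advance, whereas a
\emph{prophet} first sees the active players. Their main theorem states that
the worst prophet PoA, over games with costs in a given family and $p_i\le q$,
equals the best bound provided by an inequality called
$(\lambda,\mu,q)$-smoothness. The hard part is to show that this bound cannot
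be improved.

\subsection{Our Contribution}

We give a new proof of that theorem (Theorem~\ref{th:prophet} below, theorem~3
of \citealp{CSSS}), for all cost families, all $q\in(0,1]$, and heterogeneous
probabilities.

The idea is as follows. Suppose that the PoA is $\rho<\infty$. Mark some
players of a game, and remove them from the planner's problem only. The
equilibrium may now cost more than $\rho$ times the optimum, and we ask for the
least $\omega$ such that the excess is always at most $\omega$ times the
equilibrium cost of the marked players. Giving these players one new layer of
resources turns any such constant $\omega$ into another one, $\omega'$. The
least constant therefore satisfies $\omega\le\omega'$, and this is exactly the
smoothness inequality with $\lambda/(1-\mu)=\rho$. The only probabilistic
estimate needed is the variance of a binomial variable.

A few more lines give the corresponding theorem for the ordinary planner
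(Theorem~\ref{th:ordinary}). Moreover, all our games can be drawn as networks,
so both bounds are tight for routing games with a single destination
(Corollary~\ref{co:routing}). This answers the first open question of
\citet[section~5]{CSSS}. Finally, we shorten the computation of the two bounds
for affine costs. That computation plays no role in the main proof.

\subsection{Related Work}

\subsubsection{Random participation.}
Congestion games with absent players were studied by \citet{MTBK12}.
Deterministic smoothness bounds were extended to the prophet by \citet{Rou15b}
and to the ordinary planner by \citet{CHS19}. The sharp dependence on $q$ is
due to \citet{CSSS}, whose proof of the prophet theorem is the only earlier one
that we know.

Their tightness argument rewrites the bound as a convex minimization problem
and reduces it to finitely many constraints by compactness. It then builds
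three families of games on unions of cycles: one for costs that vanish at a
positive load, one for a minimizer on the boundary, and one for an interior
minimizer, where two constraints must be mixed in the right proportion. The
prophet's cost is estimated through a greedy allocation with redundant
resources. Here, Lemma~\ref{le:layer} and the choice of a least constant
replace all of these steps. We keep two of their ideas: the thinning in
Lemma~\ref{le:thin}, and letting the prophet spread the active players evenly.
Our upper bound is a condensed form of theirs.

\subsubsection{Tightness in deterministic games.}
For $q=1$, tightness was proved by \citet{Rou15a}, who built a game from the
constraints that bind at the optimal $(\lambda,\mu)$. Related approaches use
linear programming duality \citep{NR10,Bil18,CPM19}. Layered games in which
each strategy is a single resource appear in \citet{CFKKM11}, \citet{GS07}, and
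\citet{BGR14}. The closest work of this kind is that of \citet{BV17}, who
showed that, under mild assumptions on the costs, these games are as
inefficient as general ones.

Adding a layer of rescaled resources is an idea from that literature, and
$\omega=1/(1-\mu)$ is its usual dual variable. Applying an improvement step to
the best constant in an inequality is also a familiar device in analysis. What
we believe to be new is the definition of $\omega$ through marked players.
Because of it, we analyze just one arbitrary layer, and never have to find the
binding constraints or decide how to combine them.

\subsubsection{Affine costs.}
The value $5/2$ at $q=1$ is due to \citet{CK05} and \citet{AAE13}. Formally
equivalent models give the ordinary bound for $q=1/2$ \citep{PNS16}, for
$q\ge1/2$ \citep{KS19}, and for integer $1/q$ \citep{BMV23}. The complete
formulas, and the optimal parameters that we use to verify them, are from
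\citet{CSSS}.

\subsection{Organization of the Paper}

Section~\ref{se:model} gives the definitions. Section~\ref{se:general} proves
the main theorem and then draws further consequences from its proof.
Section~\ref{se:affine} treats affine costs, with the calculations in the
appendix. Section~\ref{se:concl} concludes.

\section{Bernoulli Congestion Games and the Price of Anarchy}
\label{se:model}

\subsection{Games and Planners}

Let $\N=\{0,1,\dots\}$. Throughout, $q\in(0,1]$ and $\cC$ is a family of
nondecreasing functions $c\colon\N\to[0,\infty)$. We assume that $\cC$ contains
a nonzero function, since otherwise there are no costs to compare.

A game $\Gamma$ has a finite set $\cN$ of players and finitely many resources
$e$, with cost functions $c_e$. Player $i$ has a nonempty collection $\cS_i$ of
strategies, each a set of resources, and is active when $W_i=1$. The variables
$W_i\sim\Ber(p_i)$, with $p_i>0$, are independent. For a profile $s$ and a set
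$I\subseteq\cN$, put $n_e^I(s)=|\{i\in I: e\in s_i\}|$. The random load
$N_e(s)$ is the value of $n_e^I(s)$ at $I=\{i:W_i=1\}$, and $N_e^{-i}(s)$ is
the same load without player $i$. The individual and social costs are
\[
C_i(s)=p_i\sum_{e\in s_i}\E\bigl[c_e(1+N_e^{-i}(s))\bigr],
\qquad
C(s)=\sum_i C_i(s)=\sum_e\E\bigl[N_e(s)\,c_e(N_e(s))\bigr].
\]
A profile $s$ is an \emph{equilibrium} if $C_i(s)\le C_i(t_i,s_{-i})$ for all
$i$ and all $t_i\in\cS_i$. With $I$ the random set of active players, the
optimal costs of the two planners are
\[
C_\pr=\E\Bigl[\min_t\sum_e n_e^I(t)\,c_e(n_e^I(t))\Bigr],
\qquad
C_\ord=\min_t C(t).
\]
We write $\PPoA(\cC,q)$ and $\OPoA(\cC,q)$ for the suprema of $C(s)/C_\pr$ and
$C(s)/C_\ord$ over all equilibria of all games with $c_e\in\cC$ and $p_i\le q$.
By convention, $0/0=1$ and $x/0=\infty$ for $x>0$.

\subsection{Smoothness}

For $m\in\N$ and $B\sim\Bin(m,q)$, let
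\[
a_c(m)=\E[c(1+B)],\qquad b_c(m)=\E[B\,c(B)].
\]
If $m$ players of probability $q$ have chosen a resource with cost $c$, then
$b_c(m)$ is their total cost, and $a_c(m)$ is what an active newcomer would
pay. For $\lambda\ge0$ and $\mu\in[0,1)$, consider the conditions
\begin{align}
k\,a_c(m)&\le\lambda\,k\,c(k)+\mu\,b_c(m)
&&\text{for all }c\in\cC,\ k,m\in\N, \label{eq:P}\\
q\,k\,a_c(m)&\le\lambda\,b_c(k)+\mu\,b_c(m)
&&\text{for all }c\in\cC,\ k,m\in\N. \label{eq:O}
\end{align}
Let $\gamma_\pr(\cC,q)$ and $\gamma_\ord(\cC,q)$ be the infima of
$\lambda/(1-\mu)$ subject to \eqref{eq:P} and \eqref{eq:O}, respectively, with
$\inf\emptyset=\infty$.

These are the bounds of \citet{CSSS}, who express them through
$c^q(m)=q\,a_c(m-1)$ and write $\gamma(\cC^q)$ for $\gamma_\ord(\cC,q)$.
Indeed, $a_c(m)=c^q(1+m)/q$, and expanding $B$ as a sum of $m$ indicators gives
$b_c(m)=m\,c^q(m)$.

The following observation takes care of unequal probabilities.

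\begin{lemma}\label{le:thin}
Suppose that $p_i\le q$ for all $i$, and let $N=N_e(s)$ for some resource $e$
and profile $s$. There is a bounded random variable $M$ in $\N$ such that, for
every $c$,
\[
\E[N]=q\E[M],\qquad \E[c(1+N)]=\E[a_c(M)],\qquad \E[N\,c(N)]=\E[b_c(M)].
\]
\end{lemma}

\begin{proof}
Represent $W_i=Y_iZ_i$, with all $Y_i\sim\Ber(p_i/q)$ and $Z_i\sim\Ber(q)$
independent, and let $M=\sum_{i:\,e\in s_i}Y_i$. Given $M$, the law of $N$ is
$\Bin(M,q)$.
\end{proof}

\section{Price of Anarchy with General Costs}
\label{se:general}

\subsection{Tight Bounds for the Prophet Planner}
\label{se:prophet}

We begin with the upper bound.

\begin{proposition}\label{pr:upper}
$\PPoA(\cC,q)\le\gamma_\pr(\cC,q)$.
\end{proposition}

\begin{proof}
Let $(\lambda,\mu)$ satisfy \eqref{eq:P}, let $s$ be an equilibrium, and put
$\pi_e=\E[c_e(1+N_e(s))]$. As costs are nondecreasing, the equilibrium
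condition gives
\begin{equation}\label{eq:dev}
C_i(s)\le p_i\sum_{e\in t_i}\pi_e\qquad\text{for all }t_i\in\cS_i.
\end{equation}
Averaging \eqref{eq:P} over $m=M$ from Lemma~\ref{le:thin} gives
$k\,\pi_e\le\lambda\,k\,c_e(k)+\mu\E[N_e(s)\,c_e(N_e(s))]$ for all $k\in\N$.
Hence, for every fixed set $I\subseteq\cN$ and every profile $t$,
\[
\sum_{i\in I}\frac{C_i(s)}{p_i}\le\sum_e n_e^I(t)\,\pi_e
\le\lambda\sum_e n_e^I(t)\,c_e(n_e^I(t))+\mu\,C(s).
\]
Minimize over $t$, and then average over $I$ with the law of the active set.
The result is $C(s)\le\lambda\,C_\pr+\mu\,C(s)$.
\end{proof}

For the converse, let $\cL$ be the class of games in which $p_i\equiv q$, each
strategy is a single resource, and each cost function has the form $w\,c$ with
$c\in\cC$ and $w>0$ rational. Let $\rho$ be the supremum of $C(s)/C_\pr$ over
the equilibria of these games. Without changing equilibria or cost ratios, we
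can scale the weights of a game to be integers, and then replace each resource
of cost $w\,c$ by $w$ resources of cost $c$ that are always used together. Thus
\begin{equation}\label{eq:rho}
\rho\le\PPoA(\cC,q).
\end{equation}
It remains to show that $\gamma_\pr(\cC,q)\le\rho$, so we assume that
$\rho<\infty$.

\begin{definition}\label{de:marked}
A \emph{marked game} consists of a game $\Gamma\in\cL$, an equilibrium $s$, and
a set $A\subseteq\cN$ of marked players. We write $X=\sum_{i\in A}C_i(s)$, and
we let $P$ be the prophet's optimal cost when the players in $A$ are deleted
from $\Gamma$. A real number $\omega$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
C(s)\le\rho\,P+\omega\,X\qquad\text{for every marked game.}
\end{equation}
\end{definition}

\begin{lemma}\label{le:layer}
Let $c\in\cC$ and $k,m\in\N$ satisfy $k\,a_c(m)>0$. Write $a=a_c(m)$,
$b=b_c(m)$, $h=m+\lceil k/q\rceil$, and $H=h\,c(h)$.
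\begin{enumerate}
\item[\textup{(i)}] The number $\rho H/(ka)$ is admissible.
\item[\textup{(ii)}] If $\omega$ is admissible, then so is
$\omega'=\bigl(\rho\,k\,c(k)+(\omega-1)\,b\bigr)/(ka)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a marked game $(\Gamma,s,A)$. Choose a rational $w_i>C_i(s)/(qa)$ for each
$i\in A$, and put $w=\sum_{i\in A}w_i$. Let $n\ge1$ and $r=\lceil qn/k\rceil$.
If we let $n\to\infty$, and afterwards let each $w_i$ decrease to
$C_i(s)/(qa)$, then
\begin{equation}\label{eq:lim}
\frac{rw}{n}\longrightarrow\frac{X}{ka}.
\end{equation}

Build a game $\Gamma'\in\cL$ from $n$ disjoint copies of $\Gamma$ as follows.
For each $i\in A$, add a \emph{pool} of $r$ resources with cost $w_i\,c$, each
of them an extra strategy for all $n$ copies of player $i$. On each pool
resource place $m$ new players who have no other strategy. Let every copy of
$\Gamma$ play $s$. This is an equilibrium, because a copy of $i$ who moved to
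the pool would pay $q\,w_i\,a>C_i(s)$. Its cost is $nC(s)+rwb$, of which the
new players pay $rwb$.

The prophet can spread the active copies of each $i\in A$ as evenly as possible
over their pool, and serve the copies of the unmarked players at expected cost
$nP$. Since $n/r\le k/q$, every pool resource then has load at most $h$, new
players included.

(i) The definition of $\rho$, applied to $\Gamma'$, gives
$nC(s)\le\rho\,(nP+rwH)$. Dividing by $n$ and using \eqref{eq:lim}, we get
$C(s)\le\rho P+\rho HX/(ka)$.

(ii) In $\Gamma'$, mark just the new players, so that they disappear from the
prophet's problem. If $N\sim\Bin(n,q)$ copies of $i$ are active, then at most
$(N-kr)^+$ resources of their pool have load above $k$. As $kr\ge qn$,
\[
\E[(N-kr)^+]\le\E|N-qn|\le\sqrt{nq(1-q)}\le\sqrt n .
\]
So this pool costs the prophet at most $w_i\,(r\,k\,c(k)+\sqrt n\,H)$ in
expectation, and \eqref{eq:adm} applied to $\Gamma'$ gives
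\[
nC(s)+rwb\le\rho\,\bigl(nP+rw\,k\,c(k)+w\sqrt n\,H\bigr)+\omega\,rwb .
\]
Dividing by $n$ and using \eqref{eq:lim}, we get $C(s)\le\rho P+\omega'X$.
\end{proof}

\begin{theorem}[\citealp{CSSS}, theorem~3]\label{th:prophet}
For every family $\cC$ and every $q\in(0,1]$,
\[
\PPoA(\cC,q)=\gamma_\pr(\cC,q).
\]
\end{theorem}

\begin{proof}
Some $c\in\cC$ is nonzero, so $a_c(m)$ and $b_c(m)$ are positive for large $m$.
By Lemma~\ref{le:layer}(i), admissible numbers exist. All of them are at least
$1$, since $m$ marked players alone on a resource of cost $c$ give $C(s)=X>0$
and $P=0$. Condition \eqref{eq:adm} is closed in $\omega$, so there is a least
admissible number $\omega\ge1$.

By Lemma~\ref{le:layer}(ii) we have $\omega\le\omega'$, that is,
\[
k\,a_c(m)\le\frac{\rho}{\omega}\,k\,c(k)+\Bigl(1-\frac1\omega\Bigr)\,b_c(m)
\]
for all $c,k,m$ for which the left side is positive. The inequality is trivial
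when that side is zero. This is \eqref{eq:P} with $\lambda=\rho/\omega$ and
$\mu=1-1/\omega$, so $\gamma_\pr(\cC,q)\le\lambda/(1-\mu)=\rho$. Together with
\eqref{eq:rho} and Proposition~\ref{pr:upper}, this proves the theorem.
\end{proof}

\subsection{Tight Bounds for the Ordinary Planner}

For the ordinary planner, a pool of one resource is enough. The original proof
of the next result relies on the tightness theorem of \citet{Rou15a}, which we
obtain as the case $q=1$.

\begin{theorem}[\citealp{CSSS}, theorem~2]\label{th:ordinary}
For every family $\cC$ and every $q\in(0,1]$,
\[
\OPoA(\cC,q)=\gamma_\ord(\cC,q).
\]
\end{theorem}

\begin{proof}
Let $s$ be an equilibrium and $t$ any profile. Average \eqref{eq:O} over
independent $k$ and $m$, with the laws that Lemma~\ref{le:thin} gives for
$N_e(t)$ and $N_e(s)$. Summing over $e$ and using \eqref{eq:dev}, we obtain
$C(s)\le\sum_e\E[N_e(t)]\,\pi_e\le\lambda\,C(t)+\mu\,C(s)$. This is the upper
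bound.

For the converse, define $\rho$, $P$, and admissibility with the ordinary
planner in place of the prophet. Again $\rho\le\OPoA(\cC,q)$, and we may assume
that $\rho<\infty$. Build $\Gamma'$ as in Lemma~\ref{le:layer}, but with $n=k$
and $r=1$, and let the planner send all $k$ copies of each $i\in A$ to their
pool resource. The two inequalities in that proof become
\[
kC(s)\le\rho\,\bigl(kP+w\,b_c(k+m)\bigr),
\qquad
kC(s)+wb\le\rho\,\bigl(kP+w\,b_c(k)\bigr)+\omega\,wb .
\]
Let $w\to X/(qa)$. The first inequality shows that admissible numbers exist.
The second shows that $\omega'=(\rho\,b_c(k)+(\omega-1)\,b)/(qka)$ is
admissible whenever $\omega$ is. As before, the least admissible number
satisfies $1\le\omega\le\omega'$, which gives \eqref{eq:O} with
$\lambda=\rho/\omega$ and $\mu=1-1/\omega$.
\end{proof}

\subsection{Extension to Routing Games and Correlated Equilibria}

In a \emph{routing game} the resources are the arcs of a directed graph, and a
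player may use any path from her origin to her destination.

\begin{corollary}\label{co:routing}
The suprema $\PPoA(\cC,q)$ and $\OPoA(\cC,q)$ do not change if they are taken
only over routing games with $p_i\equiv q$ on acyclic graphs with a single
destination. The family $\cC$ need not contain the zero function.
\end{corollary}

\begin{proof}
The proofs above show that each supremum equals the corresponding supremum
$\rho$ over $\cL$. Take $\Gamma\in\cL$, and let $T$ be a common multiple of the
denominators of its weights. Replace each resource $e$ of cost $w\,c$ by a path
of $Tw$ arcs of cost $c$, from a new node $v_e$ to the destination. These paths
meet only at the destination. Give each player her own origin, with an arc to
$v_e$ for each resource $e$ available to her, and give all these private arcs a
fixed cost $\bar c\in\cC$.

The paths of player $i$ correspond exactly to her strategies in $\Gamma$, and
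her cost becomes $T\,C_i(s)+q\,\bar c(1)$. So the equilibria are unchanged.
Each of $C(s)$, $C_\pr$, and $C_\ord$ is multiplied by $T$ and then increased
by $|\cN|\,q\,\bar c(1)$. Now let $T\to\infty$.
\end{proof}

\begin{remark}
Let $s$ be drawn from a coarse correlated equilibrium, independently of the
$W_i$, and let all expectations include this draw. Then Lemma~\ref{le:thin} and
\eqref{eq:dev} still hold, and hence so do both upper bounds. This recovers
theorem~4 of \citet{CSSS} on mixed, correlated, and coarse correlated
equilibria.
\end{remark}

\section{Price of Anarchy with Affine Costs}
\label{se:affine}

Let $\cC_\aff$ be the family of affine functions with nonnegative coefficients.
Theorems~\ref{th:prophet} and~\ref{th:ordinary} reduce its two prices of
anarchy to quadratic inequalities in $k$ and $m$, with the following solutions.

\begin{theorem}[\citealp{CSSS}, theorem~5]\label{th:affO}
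Let $\bar q\approx0.3774$ be the real root of $8q^3+4q^2=1$. Then
\[
\OPoA(\cC_\aff,q)=
\begin{cases}
4/3 & \text{if } 0<q\le1/4,\\[1mm]
\dfrac{1+q+\sqrt{q(2+q)}}{1-q+\sqrt{q(2+q)}} & \text{if } 1/4\le q\le\bar q,\\[4mm]
1+q+\dfrac{q^2}{1+q} & \text{if } \bar q\le q\le1.
\end{cases}
\]
\end{theorem}

\begin{theorem}[\citealp{CSSS}, theorem~6]\label{th:affP}
For every $q\in(0,1]$,
\[
\PPoA(\cC_\aff,q)=\min_{\ell\in\{1,2,\dots\}}
\frac{\ell(\ell+1)q^2+2\ell q+1}{2\ell q}.
\]
\end{theorem}

The proofs are in the appendix. For Theorem~\ref{th:affO}, one expansion around
$(k,m)=(1,1)$ handles both regimes with $q\ge1/4$. Neither proof needs any
further example of a game.

\section{Conclusions}
\label{se:concl}

Smoothness is tight because congestion games can be copied and extended by a
layer of resources. An optimal value of $1/(1-\mu)$ is the least rate at which
the equilibrium cost of a group of players makes up for removing them from the
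planner's problem.

The argument is indirect, and it gives no bound on the size of a nearly worst
game. It would be interesting to know how many players a routing game needs in
order to come within $\varepsilon$ of $\gamma_\pr(\cC,q)$, and whether the
players can share their origin as well as their destination.

\appendix
\section{Proofs of Section~\ref{se:affine}}

Conditions \eqref{eq:P} and \eqref{eq:O} are linear in $c$, so only $c(x)=1$
and $c(x)=x$ matter. For $c(x)=1$ they hold whenever $\lambda\ge1$, and this is
their instance $(k,m)=(1,0)$ for $c(x)=x$. We therefore consider only $c(x)=x$,
for which
\[
a_c(m)=1+qm,\qquad b_c(m)=qm(1-q+qm).
\]
Both conditions are trivial for $k=0$. We write $R=\lambda/(1-\mu)$.

\begin{proof}[Proof of Theorem~\ref{th:affO}]
By Theorem~\ref{th:ordinary}, we must minimize $R$ subject to
\[
F(k,m):=\lambda k(1-q+qk)+\mu m(1-q+qm)-k(1+qm)\ge0\qquad(k\ge1,\ m\ge0).
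\]
As $k\to\infty$, we have
$F(k,\lfloor2\lambda k\rfloor)/k^2\to q\lambda(4\lambda\mu-1)$, so feasibility
requires $4\lambda\mu\ge1$. The constraints for $(1,0)$, $(1,1)$, $(1,2)$ and
this last one read, in order,
\begin{equation}\label{eq:four}
R\ge\frac1{1-\mu},\qquad
R\ge1+\frac q{1-\mu},\qquad
R\ge2+2q-\frac1{1-\mu},\qquad
R\ge\frac1{4\mu(1-\mu)}.
\end{equation}
The first two bounds increase with $\mu$, and the last two decrease on
$(0,1/2]$. Hence a feasible pair with $\mu\le1/2$ is optimal if it attains one
of the first two bounds and one of the last two.

For $q\le1/4$, the pair $(1,1/4)$ attains the first and fourth bounds, with
$R=4/3$. As in \citet{CSSS}, it is feasible because
$4F=q(2k-m-1)^2+(1-3q)m-q$. The first term is at least $q$ if $m=0$, and the
second is at least $q$ if $m\ge1$.

For $q\ge1/4$, take
\[
\mu_1=\frac{1+q-\sqrt{q(2+q)}}2,\qquad \mu_2=\frac q{1+2q},\qquad
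\mu=\max\{\mu_1,\mu_2\},\qquad \lambda=1+q-\mu .
\]
The function $g(t)=4t(1+q-t)$ increases on $[0,(1+q)/2]$, with $g(\mu_1)=1$,
$g(q)\ge1$, and $g(1/2)\ge1$. It follows that $\mu\le\min\{q,1/2\}$,
$1\le\lambda\le2$, and $4\lambda\mu\ge1$. Moreover, $\mu_2\ge\mu_1$ exactly
when $g(\mu_2)\ge1$, that is, when $8q^3+4q^2\ge1$. So $R$ has the value stated
in the theorem. The pair attains the second bound in \eqref{eq:four}, together
with the fourth if $\mu=\mu_1$ and the third if $\mu=\mu_2$.

It remains to check feasibility. For $m=0$ it follows from $\lambda\ge1$.
Otherwise put $k=1+x$ and $m=1+y$ with $x,y\in\N$, and let
$\delta=q-(1+q)\mu$. Then
\[
F=q(\lambda x^2-xy+\mu y^2)+(1+q)(\lambda-1)x-\delta y .
\]
The quadratic form is nonnegative because $4\lambda\mu\ge1$, and
$\delta\le q\mu$ because $\mu\ge\mu_2$. Thus $F\ge0$ if $\delta\le0$ or $x=0$.
If $\delta>0$ and $x\ge1$, minimize over real $y$ and drop the nonnegative term
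in $x^2$ to get
\[
F\ge\Bigl((1+q)(\lambda-1)-\frac\delta{2\mu}\Bigr)x-\frac{\delta^2}{4q\mu}
\ge2\delta\mu x-\frac\delta4\ge0 .
\]
The second inequality uses $\delta\le q\mu$, $\lambda-1=\delta+q\mu\ge2\delta$,
and $1/(2\mu)\le2\lambda$. The third uses $\mu\ge1/(4\lambda)\ge1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:affP}]
By Theorem~\ref{th:prophet}, we must minimize $R$ subject to
\[
G(k,m):=\lambda k^2+\mu\,b_c(m)-k(1+qm)\ge0\qquad(k\ge1,\ m\ge0).
\]
For an integer $\ell\ge1$, let $u=1+2\ell q$, $\mu=1/u$, and
$\lambda=1+\ell(\ell+1)q^2/u$. Then $R$ is the $\ell$th term of the stated
minimum. With $k=1+x$ and $z=q(m-\ell-\tfrac12)$,
\[
u\,G=\Bigl(z-\frac{ux}2\Bigr)^2-\frac{q^2}4
+\Bigl(\frac34+\ell q+\ell q^2\Bigr)x^2
+\Bigl(1+\bigl(\ell-\tfrac12\bigr)q+\ell q^2\Bigr)x .
\]
This is positive for $x\ge1$. For $x=0$ it equals
$q^2(m-\ell)(m-\ell-1)\ge0$. So every such pair is feasible, and it satisfies
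$G(1,\ell)=G(1,\ell+1)=0$.

For an arbitrary pair $(\lambda,\mu)$, the constraint $G(1,m)\ge0$ reads
\[
R\ge b_c(m)+\frac{1-m(m-1)q^2}{1-\mu}.
\]
Choose $\ell$ with $\ell(\ell-1)q^2\le1\le\ell(\ell+1)q^2$. The right side is
then nondecreasing in $\mu$ for $m=\ell$, and nonincreasing for $m=\ell+1$. The
pair above attains both bounds, so it is optimal.
\end{proof}

\end{document}
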